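\documentclass{amsart}
\usepackage{amssymb,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cp}{\operatorname{cp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Fit}{\operatorname{Fit}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[On the PI-degree of modular group algebras]
{On the PI-degree of modular group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is an absolute constant $K$ with the following property. If $F$ is a field of characteristic $p>0$, $G$ is any group (finite or not) and $FG$ satisfies a polynomial identity of degree $n$, then $G$ has a normal subgroup $A$ such that $A'$ is a finite $p$-group and $[G:A]\,t(A')\leq n^{K}$. Here $t(A')$ is the Loewy length of $FA'$. Conversely, such a subgroup gives an identity of degree $2[G:A]\,t(A')$. Thus Passman's theorem on PI group algebras holds with polynomial bounds. We also prove that an $n$-rewritable group is $(n!)^{257}$-permutable, which is best possible apart from the value of the exponent.
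\end{abstract}

\maketitle

\section{Introduction}

The groups whose group algebras satisfy a polynomial identity have been known for more than fifty years. In characteristic zero they are the groups with an abelian subgroup of finite index, and Isaacs and Passman \cite{IP} showed that the index is bounded in terms of the degree $n$ of the identity. The order of magnitude of this bound was found by Gluck \cite{Gl}. He proved that a finite group has an abelian subgroup whose index is at most a fixed power of its largest character degree, and hence at most a fixed power of $n$. An explicit exponent was given by Cossey, Halasi, Mar\'oti and Nguyen \cite{CHMN}, and Aljadeff and David \cite{AD} extended the polynomial bound to all groups which grade a PI-algebra of characteristic zero nondegenerately.

In characteristic $p>0$ the characterization is due to Passman \cite{P1} (see also \cite[Chapter 5]{P3} and the survey \cite{Pe}). Call a group $A$ \textit{$p$-abelian} if $A'$ is a finite $p$-group. Then $FG$ is PI if and only if $G$ has a $p$-abelian subgroup $A$ of finite index, and $A$ can be chosen so that $[G:A]$ and $|A'|$ are bounded by functions of $n$. The functions produced by the proof are iterated exponentials. Passman \cite{P2} also obtained the sharp bound $n/2$ for the index of the FC-center, but this gives no information when $G$ is finite. As far as we know, the problem of finding the true size of the bounds in Passman's theorem, that is, of finding the counterpart of Gluck's theorem in characteristic $p$, has remained open, even for finite $p$-groups. The purpose of this paper is to solve this problem up to the value of an absolute exponent.

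Throughout, $F$ is a field of characteristic $p>0$. We write $d(FG)$ for the \textit{PI-degree} of $FG$, the least degree of a nonzero polynomial identity.

\begin{definition}
The \textit{Loewy length} $t(P)$ of a finite $p$-group $P$ is the least integer $t\geq 1$ such that $\omega(FP)^{t}=0$, where $\omega(FP)$ is the augmentation ideal. It does not depend on $F$.
\end{definition}

\begin{theorem}[Main theorem]\label{main}
There is a constant $K$, independent of the field and of its characteristic, such that the following holds. If $G$ is any group and $FG$ satisfies a polynomial identity of degree $n$, then $G$ has a normal $p$-abelian subgroup $A$ with
$$[G:A]\,t(A')\leq n^{K}.$$
\end{theorem}

In the opposite direction, a $p$-abelian subgroup $A$ of finite index yields an identity of degree $2[G:A]\,t(A')$. This is easy (Lemma \ref{converse}), and so the theorem describes the PI-degree, up to a fixed power, in terms of the group.

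\begin{corollary}\label{twosided}
Suppose $FG$ is PI, and let $\mu_p(G)$ be the minimum of $[G:A]\,t(A')$ over the $p$-abelian subgroups $A$ of finite index in $G$. Then
$$\mu_p(G)^{1/K}\leq d(FG)\leq 2\mu_p(G).$$
\end{corollary}

Since $|P|\leq 2^{t(P)}$ for every finite $p$-group $P$, the subgroup in Theorem \ref{main} satisfies $[G:A]\leq n^K$ and $|A'|\leq 2^{n^K}$. In ring theoretic terms we obtain the following statement, by taking $I=\omega(FA')FG$.

\begin{corollary}
If $FG$ satisfies an identity of degree $n$, then there are integers $m,t$ with $mt\leq n^K$ and an ideal $I$ of $FG$ such that $I^{t}=0$ and $FG/I$ embeds in the algebra of $m\times m$ matrices over a commutative algebra.
\end{corollary}

Two combinatorial conditions on groups are closely tied to Passman's theorem. One of them enters our proof, and our methods also determine how far apart the two are.

\begin{definition}[see \cite{CLMR, Bl, P4}]
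Let $n\geq 2$. For elements $g_1,\ldots,g_n$ of a group $G$ and $\sigma\in\Sym(n)$ put $g_\sigma=g_{\sigma(1)}\cdots g_{\sigma(n)}$.
\begin{enumerate}
\item $G$ is \textit{$n$-permutable} if for all $g_1,\ldots,g_n$ there is $\sigma\neq 1$ with $g_\sigma=g_1\cdots g_n$.
\item $G$ is \textit{$n$-rewritable} if for all $g_1,\ldots,g_n$ there are $\sigma\neq\tau$ with $g_\sigma=g_\tau$.
\end{enumerate}
\end{definition}

An $n$-permutable group is $n$-rewritable, and it is $m$-permutable for all $m\geq n$. Blyth conjectured that an $n$-rewritable group is $m$-permutable for some $m$ depending only on $n$. This was proved by Elashiry and Passman \cite{EP}. They found a subgroup $N$ for which $[G:N]$ and $|N'|$ are bounded by functions of $n$, and their $m$ is essentially the product of these two functions. We show that the least possible $m$ is $(n!)^{\Theta(1)}$.

\begin{theorem}\label{rewritable}
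Every $n$-rewritable group is $(n!)^{257}$-permutable. For each $n\geq 3$ there is an $n$-rewritable group which is not $(n!-1)$-permutable.
\end{theorem}

For a finite group, the proof of the main theorem consists of three reductions, each at the cost of a polynomial index. The first is a version of Gluck's theorem for modular representations, and it makes $G'$ a $p$-group. Here we use the classification of finite simple groups. The second is a counting argument based on permutability, and it makes $\log|G'|$ polynomial in $n$. The third rests on a Vandermonde type relation in $FG$, and it makes the exponent of $G'$ polynomial in $n$. Jennings' formula then bounds the Loewy length. We have not tried to optimize any of the exponents.

Section \ref{background} collects the results we quote, together with some lemmas on $p$-groups. The main theorem is proved for finite groups in Section \ref{finite} and for all groups in Section \ref{infinite}. Theorem \ref{rewritable} is proved in Section \ref{rewriting}, and Section \ref{examples} contains examples.

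Finally, let us explain why $A'$ is measured by its Loewy length. The order of $A'$ is too large a quantity, since it may have to be exponential in $n$ (Example \ref{ex-order}). The logarithm of the order is too small, since with it the upper bound in Corollary \ref{twosided} would fail, even up to a power (Example \ref{ex-log}). The Loewy length lies between the two, and it is for this quantity that both inequalities hold.

\section{Background and preliminary lemmas}\label{background}

Logarithms are to the base $2$. We write $H^{k}$ for the subgroup generated by the $k$th powers of the elements of a group $H$, and $\exp(H)$ for the exponent of $H$. The conjugacy class of $g$ in $G$ is $g^G$, and ${}^{u}g=ugu^{-1}$.

\subsection{Polynomial identities}\label{identities}

Suppose $FG$ satisfies an identity of degree $n$. Then $n\geq 2$, and by linearization $FG$ satisfies an identity
\begin{equation}\label{multilinear}
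f=\sum_{\sigma\in\Sym(n)}\alpha_\sigma x_{\sigma(1)}\cdots x_{\sigma(n)},\qquad \alpha_1=1.
\end{equation}
This identity survives extension of scalars, so \textit{we assume from now on that $F$ is algebraically closed}. It also holds in $FH$ for every section $H$ of $G$. We shall use two standard consequences.

First, when $f$ is evaluated on group elements, the term $g_1\cdots g_n$ must be cancelled by other terms. Hence $G$ is $n$-permutable. Second, the algebra $M_b(F)$ satisfies no identity of degree less than $2b$. Hence, if $G$ is finite, every simple $FG$-module has dimension at most $n/2$.

The following well known observation gives the upper bound in Corollary \ref{twosided}.

\begin{lemma}\label{converse}
If $A$ is a $p$-abelian subgroup of finite index $m$ in $G$, then $d(FG)\leq 2m\,t(A')$.
\end{lemma}

\begin{proof}
As $FG$ is a free $FA$-module of rank $m$, it embeds in $M_m(FA)$. Put $t=t(A')$. The ideal $J=\omega(FA')FA$ satisfies $J^{t}=0$, and $FA/J$ is commutative. By the Amitsur--Levitzki theorem the standard polynomial $s_{2m}$ takes its values on $M_m(FA)$ in $M_m(J)$. Therefore $s_{2m}^{t}$ is an identity of $FG$.
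\end{proof}

\subsection{Loewy length and dimension subgroups}

The dimension subgroups of a finite $p$-group $P$ are given by
$$D_j(P)=\prod_{ip^{k}\geq j}\gamma_i(P)^{p^{k}},$$
where $\gamma_i(P)$ is the lower central series. They satisfy $[D_i,D_j]\leq D_{i+j}$ and $D_j^{\,p}\leq D_{pj}$. Jennings' formula states that
$$t(P)=1+(p-1)\sum_{j\geq 1}j\,d_j,\qquad\text{where } p^{d_j}=[D_j:D_{j+1}]$$
(see \cite{Je} and \cite[Chapters 11 and 12]{DDMS}). Note that if $P$ has class at most $c$ and exponent $e$, then $D_j(P)=1$ for $j>ce/p$.

\begin{lemma}\label{loewy}
Let $P$ be a finite $p$-group. Then $|P|\leq 2^{t(P)}$. If $|P|\leq 2^{R}$ with $R\geq 1$, then $t(P)\leq R^{2}\exp(P)$.
\end{lemma}

\begin{proof}
We may assume $|P|=p^{a}>1$, so that $e=\exp(P)\geq p$. We have $\sum d_j=a$, which gives $t(P)\geq(p-1)a\geq\log|P|$. The class of $P$ is at most $a$, so $t(P)\leq 1+(p-1)a^{2}e/p\leq a^{2}e$. Finally $a\leq R$.
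\end{proof}

The next lemma is of the same kind as the known estimates for the exponent of the Schur multiplier by means of regular subgroups (compare \cite{Sa}). We apply regularity along the dimension series, which makes the bound polynomial in both parameters.

\begin{lemma}\label{layers}
Let $P$ be a normal $p$-subgroup of a finite group $A$, and let $Z\leq P$ be central in $A$. Suppose $P/Z$ has exponent $e$ and class at most $c$, where $c\geq 1$. Then $\exp([P,A])\leq(ce^{2})^{2}$.
\end{lemma}

\begin{proof}
If $e=1$ then $[P,A]=1$, so let $e\geq p$. Put $r=\max(2,p-1)$ and let $\ell$ be the least integer with $r^{\ell}\geq ce$. Since $r\leq e$ we have $r^{\ell}\leq ce^{2}$. Let $N_i$ be the preimage in $P$ of $D_{r^{i}}(P/Z)$. These subgroups are normal in $A$, and
$$N_0=P,\qquad N_\ell=Z,\qquad N_i^{\,p}\leq N_{i+1},\qquad \gamma_r(N_i)\leq N_{i+1}.$$
It suffices to show that each $[N_i,A]/[N_{i+1},A]$ has exponent at most $r^{2}$.

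Work modulo $[N_{i+1},A]$, so that $N_{i+1}$ is central in $A$. Then $N_i$ has class at most $r$. For $x\in N_i$ and $g\in A$ the element $x^p$ is central, so $({}^{g}x)^{p}=x^{p}$. The elements $x^{-1}\,{}^{g}x$ generate $[N_i,A]$.

If $p$ is odd, then $N_i$ has class less than $p$ and is therefore regular. In a regular $p$-group $x^{p}=y^{p}$ implies $(x^{-1}y)^{p}=1$, and the elements of order dividing $p$ form a subgroup \cite[III.10]{Hu}. Hence $\exp([N_i,A])\leq p\leq r^{2}$.

If $p=2$, then $N_i$ has class at most $2$ and $[x,y]^{2}=[x^{2},y]=1$ for $x,y\in N_i$. So $x\mapsto x^{4}$ is an endomorphism of $N_i$. It kills the generators of $[N_i,A]$, and hence $\exp([N_i,A])\leq 4=r^{2}$.
\end{proof}

\subsection{Representations}

For a finite group $G$, let $b(G)$ be the largest degree of an irreducible complex character and let $b_p(G)$ be the largest dimension of a simple $FG$-module. If $H$ is a section of $G$ then $b_p(H)\leq b_p(G)$. An irreducible character $\chi$ has \textit{defect zero} if $p$ does not divide $|G|/\chi(1)$. Such a character remains irreducible modulo $p$, so $\chi(1)\leq b_p(G)$. In particular $b_p(G)=b(G)$ when $p\nmid|G|$.

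For $\alpha\in Z^{2}(G,F^{*})$ we denote by $b^{\alpha}(G)$ the largest dimension of a simple module over the twisted group algebra $F^{\alpha}G$. We need Clifford theory in the following form (see \cite{Da}). Let $N$ be normal in $G$, let $W$ be a simple $F^{\alpha}N$-module and let $T$ be its inertia group. Then there is $\beta\in Z^{2}(T/N,F^{*})$ such that the simple $F^{\alpha}G$-modules lying over $W$ have the dimensions $[G:T]\dim W\dim X$, where $X$ runs over the simple $F^{\beta}(T/N)$-modules. Hence
\begin{equation}\label{clifford}
b^{\alpha}(G)\geq[G:T]\cdot\dim W\cdot b^{\beta}(T/N).
\end{equation}

We also quote the following results on finite groups.

\begin{theorem}\label{quoted}
\leavevmode
\begin{enumerate}
\item $($\cite{Gl, CHMN}$)$ A finite group $G$ has an abelian subgroup of index at most $b(G)^{8}$.
\item $($Chermak and Delgado, \cite[Theorem 1.41]{Is2}$)$ A finite group with an abelian subgroup of index $m$ has a characteristic abelian subgroup of index at most $m^{2}$.
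\item $($Isaacs, \cite[Theorem A]{Is1}$)$ A $p$-group $P$ acting faithfully by automorphisms on a $p'$-group has an orbit of size at least $|P|^{1/2}$.
\item $($Zenkov, \cite{Ze}$)$ A finite group $G$ has three Sylow $p$-subgroups whose intersection is $O_p(G)$.
\item $($Landazuri and Seitz, \cite{LS}$)$ With finitely many exceptions, a simple group of Lie type over the field of $q$ elements has no nontrivial irreducible representation of degree less than $(q-1)/2$ in characteristic prime to $q$.
\end{enumerate}
\end{theorem}

\subsection{Conjugacy classes}

The commuting probability $\cp(G)$ of a finite group is the average of $1/|g^{G}|$ over $g\in G$. It is multiplicative on direct products, it is at most $5/8$ for nonabelian groups, and $\cp(H)\geq\cp(G)\geq\cp(H)/[G:H]^{2}$ for $H\leq G$ (see \cite{GR}). Note also that $|(gh)^{G}|\leq|g^{G}||h^{G}|$.

\begin{theorem}\label{classes}
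\leavevmode
\begin{enumerate}
\item $($Neumann and Vaughan-Lee, \cite{NV}$)$ If all conjugacy classes of $G$ have at most $2^{L}$ elements, then $\log|G'|\leq L(3+5L)/2$. In particular $\log|G'|\leq 4L^{2}$ when $L\geq 1$.
\item $($Guralnick and Robinson, \cite{GR}$)$ The Fitting subgroup of a finite group satisfies $[G:\Fit(G)]\leq\cp(G)^{-2}$.
\item $($Blyth, \cite{Bl}$)$ An $n$-rewritable group is finite-by-abelian-by-finite. In particular, if it is finitely generated then it is residually finite.
\end{enumerate}
\end{theorem}

\section{Proof of the main theorem: finite groups}\label{finite}

Every group in this section is finite. Our first goal is to reach a $p$-abelian subgroup, and we begin with simple groups.

\begin{lemma}\label{simple}
There is an integer $\kappa$ such that $|S|\leq b_p(S)^{\kappa}$ for all primes $p$ and all nonabelian simple groups $S$.
\end{lemma}

\begin{proof}
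The kernels of the simple $FS$-modules intersect in $O_p(S)=1$, so $b_p(S)\geq 2$. We may therefore disregard finitely many groups, and we are left with large alternating groups and groups of Lie type.

Let $S=\Alt(m)$ with $m$ large. We claim that there is a partition of some integer $m'$, with $m/5\leq m'\leq m-2$, whose hook lengths are prime to $p$ and at most $m^{3/4}$. If $p>\sqrt m$, take the square of side $\lfloor\sqrt m/2\rfloor$. If $p\leq\sqrt m$, put $a=\lfloor\sqrt{m/p}\rfloor$ and take
$$\big(a(p-1),\ (a-1)(p-1),\ \ldots,\ p-1\big).$$
Its hook lengths have the form $ip+j$ with $0\leq i<a$ and $1\leq j\leq p-1$, and $ap\leq m^{3/4}$. Its size $(p-1)a(a+1)/2$ lies between $(1/4-o(1))m$ and $(1/2+o(1))m$, uniformly in $p$. This proves the claim. By the hook length formula, the corresponding character of $\Sym(m')$ has defect zero and degree at least
$$\frac{m'!}{m^{3m'/4}}\geq\left(\frac{m^{1/4}}{15}\right)^{m'}\geq m^{m/40}.$$
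Since $\Sym(m')$ embeds in $S$, we get $|S|\leq b_p(S)^{40}$.

Now let $S$ be of Lie type over the field of $q$ elements, and let $\ell$ be the rank of the underlying algebraic group. Then $|S|\leq q^{5\ell^{2}}$. If $p\mid q$, the Steinberg character has defect zero and degree $|S|_p>|S|^{1/3}$. Suppose $p\nmid q$. If $\ell<18$, it is enough to note that $q\leq 2b_p(S)+1\leq b_p(S)^{3}$ by Theorem \ref{quoted}(5).

If $\ell\geq 18$, then $S$ is classical and contains a central quotient of $SL_{\lfloor\ell/2\rfloor}(q)$ inside a Levi subgroup. Hence, with $a=\lfloor\ell/6\rfloor$, it contains the $p'$-group $H$ of matrices
$$\begin{pmatrix}1&X&Z\\0&1&Y\\0&0&1\end{pmatrix},\qquad X,Y,Z\in M_a(\mathbb F_q).$$
For a nontrivial additive character $\psi$ of $\mathbb F_q$, the pairing $(X,Y)\mapsto\psi(\tr XY)$ is nondegenerate. So $H$ has an irreducible character of degree $q^{a^{2}}$ over the central character $Z\mapsto\psi(\tr Z)$. We obtain $b_p(S)\geq q^{a^{2}}\geq q^{\ell^{2}/144}$, and the lemma follows.
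\end{proof}

To pass to arbitrary groups by induction we have to allow twisted group algebras. The cocycle is then removed by tensoring with a dual representation, a device used in characteristic zero in \cite[Section 3]{AD}.

\begin{lemma}\label{untwist}
For every $\alpha\in Z^{2}(G,F^{*})$ we have $b_p(G)\leq b^{\alpha}(G)^{2}$.
\end{lemma}

\begin{proof}
Let $X$ be a simple $FG$-module and $V$ a simple $F^{\alpha}G$-module. The dual $V^{*}$ is a module over $F^{\alpha^{-1}}G$, and the $FG$-module $V\otimes V^{*}\cong\operatorname{End}_F(V)$ contains the trivial module. Thus $X$ embeds in $(X\otimes V)\otimes V^{*}$. It follows that $X$ is a composition factor of $W\otimes V^{*}$ for some composition factor $W$ of the $F^{\alpha}G$-module $X\otimes V$. Hence $\dim X\leq\dim W\dim V\leq b^{\alpha}(G)^{2}$.
\end{proof}

\begin{lemma}\label{solvable}
For every $\alpha\in Z^{2}(G,F^{*})$, the group $G$ has a solvable subgroup of index at most $b^{\alpha}(G)^{2\kappa}$.
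\end{lemma}

\begin{proof}
We use induction on $|G|$. Let $N$ be a minimal normal subgroup, let $W$ be a simple $F^{\alpha}N$-module of largest dimension, and let $T$ and $\beta$ be as in (\ref{clifford}). By induction $T/N$ has a solvable subgroup $L/N$ of index at most $b^{\beta}(T/N)^{2\kappa}$. In view of (\ref{clifford}), it suffices to find a solvable subgroup of $L$ of index at most $(\dim W)^{2\kappa}$.

If $N$ is abelian, take $L$ itself. Otherwise $N$ is a direct product of nonabelian simple groups. Since $b_p$ is multiplicative on direct products, the last two lemmas give $|N|\leq b_p(N)^{\kappa}\leq(\dim W)^{2\kappa}$. Let $H\leq L$ be minimal subject to $HN=L$. Then $H\cap N$ lies in the Frattini subgroup of $H$, so it is nilpotent. Hence $H$ is solvable, and $[L:H]\leq|N|$.
\end{proof}

We can now prove the modular form of Gluck's theorem. Theorem \ref{quoted}(3) is applied in the same way as in \cite{TV}.

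\begin{proposition}\label{step1}
Let $K_0=12\kappa+60$. Then $G/O_p(G)$ has a characteristic abelian subgroup of index at most $b_p(G)^{K_0}$. In particular $G$ has a characteristic $p$-abelian subgroup of index at most $b_p(G)^{K_0}$.
\end{proposition}

\begin{proof}
We may assume $O_p(G)=1$. Put $b=b_p(G)$ and let $H$ be a solvable subgroup of index at most $b^{2\kappa}$. Write $P=O_p(H)$ and $\bar H=H/P$.

The Fitting subgroup of $\bar H$ is a $p'$-group and contains its own centralizer. So a Sylow $p$-subgroup $\bar S$ of $\bar H$ acts faithfully on it. By coprimeness $\bar S$ acts faithfully on its Frattini quotient $V$, which is abelian, and hence on the group of characters of $V$. By Theorem \ref{quoted}(3) and Clifford's theorem, the section $V\rtimes\bar S$ of $G$ has a simple module of dimension at least $|\bar S|^{1/2}$. Therefore $|\bar S|\leq b^{2}$.

By Theorem \ref{quoted}(1), a Hall $p'$-subgroup of $H$ has an abelian subgroup $Q$ of index at most $b^{8}$. Thus $H_1=PQ$ has index $m\leq b^{2\kappa+10}$ in $G$, and $P$ is a normal Sylow $p$-subgroup of $H_1$.

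By Theorem \ref{quoted}(4) there are $x,y\in G$ with $P\cap{}^{x}P\cap{}^{y}P=1$. Every $p$-subgroup of ${}^{x}H_1$ lies in ${}^{x}P$, and likewise for $y$. So $P\cap{}^{x}H_1\cap{}^{y}H_1=1$, which gives $|P|\leq m^{2}$. Hence $[G:Q]\leq m^{3}$, and Theorem \ref{quoted}(2) provides a characteristic abelian subgroup of index at most $m^{6}$.
\end{proof}

Our second goal is to bound the order of the commutator subgroup, and for this we use only permutability. As in \cite{P1, CLMR, Ne}, we study the elements with few conjugates. The polynomial bound comes from choosing the letters of a word at random in suitable translates of this set.

\begin{lemma}\label{random}
Let $Y_1,\ldots,Y_n$ be subsets of $G$ of size at least $\delta|G|$, where $\delta>0$, and choose $g_i\in Y_i$ uniformly and independently. Let $\sigma\neq1$, let $i$ be the least index moved by $\sigma$, and put $j=\sigma(i)>i$. Then the probability that $g_\sigma=g_1\cdots g_n$ is at most $\delta^{-1}$ times the expected value of $1/|(g_i\cdots g_{j-1})^{G}|$.
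\end{lemma}

\begin{proof}
Fix all the letters other than $g_j$, and put $a=g_i\cdots g_{j-1}$. After cancelling $g_1\cdots g_{i-1}$, the equation becomes $ag_jc=g_jc'$, where $a$, $c$ and $c'$ do not involve $g_j$. This prescribes the value of $g_j^{-1}ag_j$, so there are at most $|C_G(a)|=|G|/|a^{G}|$ solutions $g_j$.
\end{proof}

Take $Y_i=G$ for all $i$. Then $g_i\cdots g_{j-1}$ is uniformly distributed, so the probability in the lemma is at most $\cp(G)$. After renaming the letters, the same bound holds for any equation $g_\sigma=g_\tau$ with $\sigma\neq\tau$. Summing over the equations, we get
\begin{equation}\label{cpbounds}
\begin{aligned}
\cp(G)&\geq 1/n! &&\text{if $G$ is $n$-permutable,}\\
\cp(G)&\geq 1/(n!)^{2} &&\text{if $G$ is $n$-rewritable.}
\end{aligned}
\end{equation}

\begin{proposition}\label{step2}
An $n$-permutable group $G$ has a characteristic subgroup $N$ with $[G:N]<n$ and $\log|N'|\leq n^{12}$.
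\end{proposition}

\begin{proof}
Put $k=2\cdot n!$, so that $k\leq n^{n}$, and let
$$B=\{g\in G:|g^{G}|\leq k\},\qquad X=\{g\in G:|g^{G}|\leq k^{n+1}\}.$$
By (\ref{cpbounds}) we have $2/k\leq\cp(G)\leq|B|/|G|+1/k$, so $|B|\geq|G|/k$.

We claim that for any $u_1,\ldots,u_n\in G$ there are $i<j$ with $u_i^{-1}u_j\in X$. Suppose not. Put $u_{n+1}=1$ and apply Lemma \ref{random} to the sets $Y_i=u_i^{-1}Bu_{i+1}$. Write $g_i=u_i^{-1}y_iu_{i+1}$ with $y_i\in B$. For $i<j\leq n$ we have
$$g_i\cdots g_{j-1}=\big(u_i^{-1}y_i\cdots y_{j-1}u_i\big)\big(u_i^{-1}u_j\big).$$
The first factor has at most $k^{n-1}$ conjugates and the second has more than $k^{n+1}$, so the product has more than $k^{2}$. Hence each equation $g_\sigma=g_1\cdots g_n$ with $\sigma\neq1$ holds with probability less than $1/k$. There are fewer than $k$ such equations, so some choice of the letters satisfies none of them. This contradicts permutability and proves the claim.

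Let $N=\langle X\rangle$. It is characteristic, and $[G:N]<n$ by the claim. Moreover, every element of $N$ is a product of at most $2n-3$ elements of the symmetric set $X$. Indeed, if a shortest word for some element had length at least $2n-2$, then its prefixes of lengths $0,2,\ldots,2n-2$ would contradict the claim. So the conjugacy classes of $N$ have at most $k^{(n+1)(2n-3)}\leq 2^{2n^{4}}$ elements. By Theorem \ref{classes}(1), $\log|N'|\leq 16n^{8}\leq n^{12}$.
\end{proof}

It remains to bound the exponent of the commutator subgroup. Here we use the identity itself. The following lemma is a variant of the staircase argument for matrices (compare \cite{P2}), in which matrix units are replaced by products of differences. What matters is that fewer than $n^2/2$ factors are needed.

\begin{lemma}\label{vandermonde}
Suppose $FG$ satisfies $(\ref{multilinear})$, and let $V$ be an abelian normal subgroup of $G$. Then for all $u_1,\ldots,u_n\in G$ and all $v_{ij}\in V$ we have
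$$\prod_{1\leq i<j\leq n}\big({}^{u_j}v_{ij}-{}^{u_i}v_{ij}\big)=0.$$
\end{lemma}

\begin{proof}
Put $u_{n+1}=1$ and $g_j=u_j^{-1}u_{j+1}$. For $\sigma\in\Sym(n)$ define elements $w(\sigma,j)$ of $G$ by
$$w(\sigma,\sigma(i))=u_1g_{\sigma(1)}\cdots g_{\sigma(i-1)}.$$
Substitute $x_j=a_jg_j$ in $f$, with $a_j\in FV$, and multiply on the left by $u_1$. Since $FV$ is commutative, we obtain
$$\sum_\sigma\alpha_\sigma\Big(\prod_{j=1}^{n}{}^{w(\sigma,j)}a_j\Big)u_1g_\sigma=0.$$

For $w\in G$ let $\varepsilon_w:FV\otimes FV\to FV$ be the algebra homomorphism $b\otimes a\mapsto b\cdot{}^{w}a$. Multiply the last equation on the left by $b_1\cdots b_n$, where $b_j\in FV$. By multilinearity it follows that
\begin{equation}\label{tensor}
\sum_\sigma\alpha_\sigma\Big(\prod_{j=1}^{n}\varepsilon_{w(\sigma,j)}(\xi_j)\Big)u_1g_\sigma=0
\end{equation}
for all $\xi_1,\ldots,\xi_n\in FV\otimes FV$. We choose
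$$\xi_j=\prod_{i<j}\big(1\otimes v_{ij}-{}^{u_i}v_{ij}\otimes1\big),$$
so that $\varepsilon_{u_i}(\xi_j)=0$ whenever $i<j$.

Let $\sigma\neq1$, let $i$ be the least index it moves, and put $j=\sigma(i)>i$. Then $w(\sigma,j)=u_i$, so the term of $\sigma$ in (\ref{tensor}) vanishes. For $\sigma=1$ we have $w(1,j)=u_j$ and $u_1g_1\cdots g_n=1$. Thus the only remaining term is the product in the statement.
\end{proof}

\begin{lemma}\label{powers}
Suppose $FG$ satisfies $(\ref{multilinear})$, and let $M$ be the largest power of $p$ not exceeding $n^{4}$ $($possibly $M=1)$. If $V$ is an abelian normal $p$-subgroup of $G$, then $[G:C_G(V^{M})]<n$.
\end{lemma}

\begin{proof}
Suppose $u_1,\ldots,u_n$ induce distinct automorphisms of $V^{M}$. Write $q=pM=p^{a}$, so that $q>n^{4}$. For $i<j$ the map $v\mapsto{}^{u_i}v\,({}^{u_j}v)^{-1}$ is an endomorphism of $V$ which is nontrivial on $V^{M}$. Its image therefore contains an element $h_{ij}$ of order exactly $q$. Lemma \ref{vandermonde} gives
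\begin{equation}\label{zeroproduct}
\prod_{i<j}(1-h_{ij})=0.
\end{equation}

Let $C$ be cyclic of order $q$, so that $FC\cong F[T]/(T^{q})$. If $c\in C$ has order $o(c)$, then $1-c$ is a unit times $T^{q/o(c)}$. The average of $q/o(c)$ over $c\in C$ equals $1+a(1-1/p)$, and this is at most $a+1\leq 2\sqrt q$.

The abelian group $W$ generated by the $h_{ij}$ has exponent $q$. So every homomorphism from $\langle h_{ij}\rangle$ to $C$ extends to $W$. Consequently, for a uniformly random homomorphism $\lambda:W\to C$, each $\lambda(h_{ij})$ is uniformly distributed in $C$. Hence there is $\lambda$ with
$$\sum_{i<j}\frac{q}{o(\lambda(h_{ij}))}\leq\binom n2\cdot2\sqrt q<n^{2}\sqrt q<q.$$
For this $\lambda$, the image in $FC$ of the product (\ref{zeroproduct}) is nonzero, a contradiction.
\end{proof}

\begin{proposition}\label{step3}
Suppose $FG$ satisfies $(\ref{multilinear})$ and $G'$ is a $p$-group of order at most $2^{R}$, where $R$ is a positive integer. Then $G$ has a characteristic subgroup $A$ with $[G:A]<n$ and $t(A')\leq n^{36}(R+1)^{8}$.
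\end{proposition}

\begin{proof}
The group $G$ has a normal Sylow $p$-subgroup $P\geq G'$, and its class is at most $c=R+1$. Let $M$ be as in Lemma \ref{powers}, and let $q$ be the largest power of $p$ not exceeding $c$.

We first show that a suitable power of $P$ is abelian. Let $V$ be a maximal abelian normal subgroup of $P$, so that $C_P(V)=V$. By Lemma \ref{powers} applied to $P$, the normal subgroup $C=C_P(V^{M})$ of $P$ has index $m<n$. An element $g\in C$ acts on $V$, written additively, as $1+X$, where $MX=0$ and $X^{c}=0$. For $1\leq i\leq c$ the $p$-part of $i$ divides $q$. Since $i\binom{Mq}{i}=Mq\binom{Mq-1}{i-1}$, it follows that $M$ divides $\binom{Mq}{i}$. Hence $(1+X)^{Mq}=1$, that is, $g^{Mq}\in C_P(V)=V$. Therefore $U=P^{mMq}$ is contained in $V$.

So $U$ is an abelian characteristic $p$-subgroup of $G$. Put
$$Z=U^{M},\qquad A=C_G(Z),\qquad P_1=P\cap A.$$
Then $A$ is characteristic, and $[G:A]<n$ by Lemma \ref{powers}. The subgroup $Z\leq P_1$ is central in $A$, and $P_1/Z$ has exponent at most $mM^{2}q\leq n^{9}c$. Lemma \ref{layers} gives $\exp([P_1,A])\leq n^{36}c^{6}$.

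By the Schur--Zassenhaus theorem $P_1$ has a complement in $A$, and this complement is abelian because $A'\leq P_1$. Hence $A/[P_1,A]$ is abelian, and so $A'=[P_1,A]$. By Lemma \ref{loewy} we conclude that $t(A')\leq R^{2}n^{36}c^{6}\leq n^{36}c^{8}$.
\end{proof}

The main theorem for finite groups now follows. Suppose $FG$ satisfies an identity of degree $n$. By Subsection \ref{identities}, $G$ is $n$-permutable and $b_p(G)\leq n/2$. Proposition \ref{step1} gives a characteristic $p$-abelian subgroup $G_1$ of index at most $n^{K_0}$. Proposition \ref{step2} gives a characteristic subgroup $G_2$ of $G_1$ with $[G_1:G_2]<n$ and $\log|G_2'|\leq n^{12}$. Proposition \ref{step3}, with $R=n^{12}$ and $R+1\leq n^{13}$, gives a characteristic subgroup $A$ of $G_2$ with $[G_2:A]<n$ and $t(A')\leq n^{140}$. Thus $A$ is a characteristic $p$-abelian subgroup of $G$, and
$$[G:A]\,t(A')\leq n^{K},\qquad\text{where } K=K_0+142.$$

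\section{Proof of the main theorem: infinite groups}\label{infinite}

We go from finite groups to finitely generated groups, and from there to all groups, without changing $K$. For abelian subgroups these two steps are carried out in \cite[Section 4]{AD}, and the second goes back to \cite{IP}. In our situation we must also keep track of $A'$. This is possible because the Loewy length bounds the order (Lemma \ref{loewy}).

\begin{proposition}\label{fg}
The main theorem holds for finitely generated groups, with the constant $K$ found above.
\end{proposition}

\begin{proof}
The group $G$ is $n$-permutable, so it is residually finite by Theorem \ref{classes}(3). Choose normal subgroups $N_1\geq N_2\geq\cdots$ of finite index with trivial intersection. By the finite case, for each $i$ there is a normal subgroup $A_i\geq N_i$ of $G$ such that $A_i'N_i/N_i$ is a $p$-group and
$$[G:A_i]\,t(A_i'N_i/N_i)\leq n^{K}.$$
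A finitely generated group has only finitely many subgroups of index at most $n^{K}$. Passing to a subsequence, we may assume that all the $A_i$ are equal to one subgroup $A$.

Every finite subset of $A'$ maps injectively into $A'N_i/N_i$ for large $i$, and these groups have order at most $2^{n^{K}}$. Hence $A'$ is finite, and $A'\cong A'N_i/N_i$ for large $i$. So $A$ has the required properties.
\end{proof}

The proof of Theorem \ref{main} is completed by applying the next proposition with $D=n^{K}$.

\begin{proposition}
Suppose that every finitely generated subgroup $H$ of a group $G$ has a normal $p$-abelian subgroup $A_H$ with $[H:A_H]\,t(A_H')\leq D$. Then $G$ has a normal $p$-abelian subgroup $A$ with $[G:A]\,t(A')\leq D$.
\end{proposition}

\begin{proof}
On the set of finitely generated subgroups of $G$, choose an ultrafilter which contains the set $\{H:g\in H\}$ for every $g\in G$. We say that a statement holds \textit{for most $H$} if the subgroups satisfying it form a member of the ultrafilter. The pair $([H:A_H],t(A_H'))$ takes finitely many values, so it equals a fixed pair $(m,t)$ for most $H$. Define
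$$A=\{g\in G: g\in A_H\text{ for most }H\}.$$
This is a normal subgroup of $G$.

Let $g_0,\ldots,g_m\in G$. For most $H$ there are $i<j$ with $g_i^{-1}g_j\in A_H$. As there are only finitely many pairs $(i,j)$, one of them works for most $H$. Hence $[G:A]\leq m$.

An element of $A'$ is a product of finitely many commutators of elements of $A$, so it lies in $A_H'$ for most $H$. Thus every finite subset of $A'$ lies in some $A_H'$ with $t(A_H')=t$, and such a group has order at most $2^{t}$. It follows that $A'$ is finite and is itself contained in one of these groups. Therefore $A'$ is a $p$-group and $t(A')\leq t$.
\end{proof}

\section{Rewritable groups}\label{rewriting}

In this section we prove the first assertion of Theorem \ref{rewritable}. The second is Example \ref{ex-rewrite}. In view of (\ref{cpbounds}), the task is to bound permutability by a power of the reciprocal of the commuting probability. No field is given here, and the Loewy length of a $p$-group is always taken in characteristic $p$.

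The subgroup in the next lemma is found by dependent random choice. A similar selection is made for trilinear forms in \cite{La}.

\begin{lemma}\label{pgroup}
A finite $p$-group $P$ has a subgroup $U$ with $[P:U]\,t(U')\leq\cp(P)^{-126}$.
\end{lemma}

\begin{proof}
If $P$ is abelian take $U=P$. Otherwise $\delta=\cp(P)\leq5/8$, and $k=8/\delta$ satisfies $8\leq k\leq\delta^{-6}$. Call an element of $P$ \textit{bad} if it has more than $k$ conjugates.

Choose $(x,y)$ uniformly among the commuting pairs of $P$. Each of $x$ and $y$ is bad with probability at most $1/(k\delta)=1/8$. Given $y$, the element $x$ is uniform in $C_P(y)$. So the probability that at least half of $C_P(y)$ is bad is at most $1/4$. Hence there is an element $y$, not bad, such that fewer than half of the elements of $U=C_P(y)$ are bad. Then $[P:U]\leq k$. Every element of $U$ is a product of two elements which are not bad, so it has at most $k^{2}$ conjugates.

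By Theorem \ref{classes}(1), $\log|U'|\leq16(\log k)^{2}\leq k^{3}-1$. In particular $U$ has class at most $k^{3}$. Let $e$ be the largest power of $p$ not exceeding $k^{2}$. For $u\in U$, each orbit of $\langle u\rangle$ on $U$ under conjugation has size dividing $e$, so $u^{e}$ is central in $U$. Lemma \ref{layers}, with $A=P=U$ and $Z$ the center of $U$, gives $\exp(U')\leq k^{14}$. By Lemma \ref{loewy}, $t(U')\leq k^{20}$. Thus $[P:U]\,t(U')\leq k^{21}\leq\delta^{-126}$.
\end{proof}

For a finite group $H$, let $\mathsf D(H)$ be the least integer $D$ such that every sequence of $D$ elements of $H$ has a nonempty subsequence whose product, in the given order, is $1$. We recall two known facts. The first is Olson's group algebra argument \cite{Ol} (see \cite{Di} for nonabelian groups).

\begin{lemma}\label{davenport}
If $H$ is a finite $p$-group, then $\mathsf D(H)\leq t(H)$. For any finite groups, $\mathsf D(H_1\times H_2)\leq\mathsf D(H_1)\mathsf D(H_2)$.
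\end{lemma}

\begin{proof}
For $t=t(H)$ we have $(1-h_1)\cdots(1-h_t)=0$ in $\mathbb F_pH$. So the term $1$ is cancelled by products of nonempty subsequences.

For the second statement, cut the sequence into $\mathsf D(H_2)$ consecutive blocks of length $\mathsf D(H_1)$. In each block choose a nonempty subsequence with product in $H_2$, and apply the definition of $\mathsf D(H_2)$ to these products.
\end{proof}

\begin{lemma}\label{swap}
If $U$ is a subgroup of a finite group $G$, then $G$ is $m$-permutable for $m=2[G:U]\,\mathsf D(U')$.
\end{lemma}

\begin{proof}
Put $D=\mathsf D(U')$ and let $g_1,\ldots,g_m\in G$. Among the $m+1$ prefixes $g_1\cdots g_i$, $0\leq i\leq m$, some $2D+1$ lie in one left coset of $U$. So the word $g_1\cdots g_m$ contains $2D$ consecutive nonempty blocks whose products $a_1,b_1,\ldots,a_D,b_D$ lie in $U$.

Put $w_0=1$ and $w_j=a_1b_1\cdots a_jb_j$, and let
$$c_j={}^{w_{j-1}}\big(b_ja_j(a_jb_j)^{-1}\big)\in U'.$$
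If the blocks $a_j$ and $b_j$ are interchanged for $j$ in a set $\{j_1<\cdots<j_r\}$, then the product $w_D$ is replaced by $c_{j_1}\cdots c_{j_r}w_D$. By the definition of $D$, some nonempty set has $c_{j_1}\cdots c_{j_r}=1$. This gives a nontrivial permutation of the letters which preserves their product.
\end{proof}

\begin{proposition}\label{cpperm}
A finite group $G$ is $m$-permutable for some $m\leq2\cp(G)^{-128}$.
\end{proposition}

\begin{proof}
Write $\Fit(G)=\prod_pP_p$ as the product of its Sylow subgroups. Then $\prod_p\cp(P_p)=\cp(\Fit(G))\geq\cp(G)$. Choose $U_p\leq P_p$ as in Lemma \ref{pgroup} and put $U=\prod_pU_p$. By Theorem \ref{classes}(2) and Lemma \ref{davenport},
$$[G:U]\,\mathsf D(U')\leq[G:\Fit(G)]\prod_p[P_p:U_p]\,t(U_p')\leq\cp(G)^{-128}.$$
Now apply Lemma \ref{swap}.
\end{proof}

Let $G$ be $n$-rewritable and put $m=(n!)^{257}\geq2(n!)^{256}$. If $G$ is finite, it is $m$-permutable by (\ref{cpbounds}) and Proposition \ref{cpperm}. In general, suppose that $g_1,\ldots,g_m\in G$ satisfy $g_\sigma\neq g_1\cdots g_m$ for all $\sigma\neq1$. The subgroup they generate is residually finite by Theorem \ref{classes}(3). So these finitely many inequalities persist in one of its finite quotients. That quotient is $n$-rewritable, which is a contradiction. Hence $G$ is $m$-permutable.

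\section{Examples}\label{examples}

The first two examples concern the role of the Loewy length in the main theorem.

\begin{example}\label{ex-order}
Let $p=2$ and let $G$ be the direct product of $r$ dihedral groups of order $8$. Then $G'$ is elementary abelian of order $2^{r}$, so $t(G')=r+1$ and $d(FG)\leq2r+2$ by Lemma \ref{converse}. For any subgroup $A$ we have $\cp(A)\geq1/|A'|$, and therefore
$$(5/8)^{r}=\cp(G)\geq\frac{1}{[G:A]^{2}\,|A'|}.$$
So if $[G:A]$ is bounded by a power of $d(FG)$, then $|A'|$ is exponential in $d(FG)$. The Loewy length in Theorem \ref{main} cannot be replaced by the order.
\end{example}

\begin{example}\label{ex-log}
Let $G$ be the group of upper unitriangular $3\times3$ matrices over $\mathbb Z/p^{a}\mathbb Z$, and put $n=d(FG)$. Let $V$ be the abelian normal subgroup of matrices whose $(2,3)$ entry is zero, and let $M$ be as in Lemma \ref{powers}. Then $[G:C_G(V^{M})]=\max(1,p^{a}/M)$, so the lemma gives $p^{a}<nM\leq n^{5}$. Thus $d(FG)>p^{a/5}$, whereas $G$ is $p$-abelian and $\log|G'|=a\log p$. Hence $d(FG)$ is not bounded by any power of $[G:A]\log|A'|$, already for $A=G$.
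\end{example}

Next we give a lower bound for the constant $K$.

\begin{example}
Let $G=SL_2(q)$ with $q=2^{a}\geq4$, and let $p$ be a prime not dividing $|G|$. Then $b(G)=q+1$, so $d(FG)=2(q+1)$ by the Amitsur--Levitzki theorem. The only normal $p$-abelian subgroup of $G$ is the trivial one, and its index is $q^{3}-q$. Letting $q$ grow, we see that $K\geq3$. We do not know the least admissible value of $K$.
\end{example}

Our last example completes the proof of Theorem \ref{rewritable}. Groups with a small commutator subgroup are a familiar source of examples in this subject (see \cite{P4}).

\begin{example}\label{ex-rewrite}
Let $n\geq3$ and $m=n!-1$. Let $G$ be the central extension of $\mathbb Z^{m}$ by a cyclic group $\langle z\rangle$ of order $m$ in which lifts $x_1,\ldots,x_m$ of the standard basis satisfy
$$x_{i+1}x_i=z\,x_ix_{i+1},\qquad x_ix_j=x_jx_i\quad\text{for }|i-j|\geq2.$$
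The $n!$ rearranged products of any $n$ elements lie in one coset of $G'=\langle z\rangle$. This coset has only $n!-1$ elements, so $G$ is $n$-rewritable.

On the other hand, for $\sigma\in\Sym(m)$ we have $x_{\sigma(1)}\cdots x_{\sigma(m)}=z^{a}x_1\cdots x_m$, where $a$ is the number of indices $i$ for which $x_{i+1}$ precedes $x_i$ on the left side. If $\sigma\neq1$ then $1\leq a\leq m-1$, so $z^{a}\neq1$. Hence $G$ is not $m$-permutable.
\end{example}

\begin{thebibliography}{99}

\bibitem{AD} E. Aljadeff and O. David, \textit{On group gradings on PI-algebras}, arXiv:1403.0200.

\bibitem{Bl} R. D. Blyth, \textit{Rewriting products of group elements. I}, J. Algebra \textbf{116} (1988), 506--521.

\bibitem{CHMN} J. P. Cossey, Z. Halasi, A. Mar\'oti and H. N. Nguyen, \textit{On a conjecture of Gluck}, Math. Z. \textbf{279} (2015), 1067--1080.

\bibitem{CLMR} M. Curzio, P. Longobardi, M. Maj and D. J. S. Robinson, \textit{A permutational property of groups}, Arch. Math. (Basel) \textbf{44} (1985), 385--389.

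\bibitem{Da} E. C. Dade, \textit{Compounding Clifford's theory}, Ann. of Math. (2) \textbf{91} (1970), 236--290.

\bibitem{Di} V. Dimitrov, \textit{On the strong Davenport constant of nonabelian finite $p$-groups}, Math. Balkanica \textbf{18} (2004).

\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, \textit{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{EP} M. I. Elashiry and D. S. Passman, \textit{Rewritable groups}, J. Algebra \textbf{345} (2011), 190--201.

\bibitem{Gl} D. Gluck, \textit{The largest irreducible character degree of a finite group}, Canad. J. Math. \textbf{37} (1985), 442--451.

\bibitem{GR} R. M. Guralnick and G. R. Robinson, \textit{On the commuting probability in finite groups}, J. Algebra \textbf{300} (2006), 509--528.

\bibitem{Hu} B. Huppert, \textit{Endliche Gruppen I}, Springer, 1967.

\bibitem{Is1} I. M. Isaacs, \textit{Large orbits in actions of nilpotent groups}, Proc. Amer. Math. Soc. \textbf{127} (1999), 45--50.

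\bibitem{Is2} I. M. Isaacs, \textit{Finite group theory}, Graduate Studies in Mathematics 92, Amer. Math. Soc., 2008.

\bibitem{IP} I. M. Isaacs and D. S. Passman, \textit{Groups with representations of bounded degree}, Canad. J. Math. \textbf{16} (1964), 299--309.

\bibitem{Je} S. A. Jennings, \textit{The structure of the group ring of a $p$-group over a modular field}, Trans. Amer. Math. Soc. \textbf{50} (1941), 175--185.

\bibitem{La} A. Lampert, \textit{Slice rank and analytic rank for trilinear forms}, preprint, 2024.

\bibitem{LS} V. Landazuri and G. M. Seitz, \textit{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra \textbf{32} (1974), 418--443.

\bibitem{Ne} P. M. Neumann, \textit{Two combinatorial problems in group theory}, Bull. London Math. Soc. \textbf{21} (1989), 456--458.

\bibitem{NV} P. M. Neumann and M. R. Vaughan-Lee, \textit{An essay on BFC groups}, Proc. London Math. Soc. (3) \textbf{35} (1977), 213--237.

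\bibitem{Ol} J. E. Olson, \textit{A combinatorial problem on finite abelian groups. I}, J. Number Theory \textbf{1} (1969), 8--10.

\bibitem{P1} D. S. Passman, \textit{Group rings satisfying a polynomial identity}, J. Algebra \textbf{20} (1972), 103--117.

\bibitem{P2} D. S. Passman, \textit{Group rings satisfying a polynomial identity. III}, Proc. Amer. Math. Soc. \textbf{31} (1972), 87--90.

\bibitem{P3} D. S. Passman, \textit{The algebraic structure of group rings}, Wiley, 1977.

\bibitem{P4} D. S. Passman, \textit{Permutational and rewritable groups}, Proc. Amer. Math. Soc. \textbf{147} (2019), 995--1003.

\bibitem{Pe} V. Petrogradsky, \textit{Identities in group rings, enveloping algebras and Poisson algebras}, arXiv:2007.12767.

\bibitem{Sa} N. Sambonet, \textit{Bounds for the exponent of the Schur multiplier}, J. Pure Appl. Algebra \textbf{221} (2017), 2053--2063.

\bibitem{TV} H. P. Tong-Viet, \textit{Brauer characters and normal Sylow $p$-subgroups}, arXiv:1802.00909.

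\bibitem{Ze} V. I. Zenkov, \textit{Intersections of nilpotent subgroups in finite groups} (Russian), Fundam. Prikl. Mat. \textbf{2} (1996), 1--92.

\end{thebibliography}

\end{document}
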